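\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\Pf{{\noindent \bf Proof: }}
\newcommand\done{\hfill $\blacksquare$ \vspace{0.15 in}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fP{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[prime divisors of quadratic recurrences]
{A short proof of Jones's density theorems for prime divisors of quadratic recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f \in \Z[x]$ be monic and quadratic, with irreducible iterates and an infinite critical orbit. Jones proved that under either of two arithmetic conditions, the primes dividing an integer orbit of $f$ have density zero. He deduced the same conclusion for four infinite families, among them $x^2+k$ with $k \neq -1$. We give a short proof of both theorems in their full generality. A counting inequality takes the place of the martingale argument, a pigeonhole argument takes the place of Siegel's theorem, and the two conditions are treated together. The only deep result used is the Chebotarev density theorem. In a last section, which these proofs do not need, we show that the two conditions can be dropped. This proves a conjecture of Jones.
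\end{abstract}

\maketitle

\section{Introduction}

Let $f \in \Z[x]$ and $a_0 \in \Z$, and put $a_n = f^n(a_0)$, where $f^n$ is the $n$th iterate of $f$ and $f^0 = x$. The Fermat numbers arise in this way from $f = x^2-2x+2$, and Sylvester's sequence $2, 3, 7, 43, \ldots$ from $f = x^2-x+1$. For $g \in \Z[x]$ put
$$P(g,f,a_0) = \{\text{$p$ prime} : \text{$p \mid g(a_n)$ and $g(a_n) \neq 0$ for some $n \geq 0$}\},$$
and write $P(f,a_0)$ when $g = x$. We measure a set $P$ of primes by its natural density
$$D(P) = \lim_{x \to \infty} \frac{\#\{p \in P : p \leq x\}}{\#\{p : p \leq x\}}.$$

Linear recurrences tend to have many prime divisors: the density is $17/24$ for $2^n+1$ (Hasse \cite{hasse}) and $2/3$ for the Lucas numbers (Lagarias \cite{lagarias}). Odoni \cite{odonigalit, odoniwn} brought the Galois theory of iterates to the non-linear case, and proved that the density is zero for Sylvester's sequence. Jones \cite{jones} extended this to infinite families of quadratic polynomials, and our purpose is to give a simpler proof of his two main theorems.

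A sequence $(b_n)_{n \geq 1}$ of rational numbers is a {\em rigid divisibility sequence} if, for every prime $p$ outside some finite set, the $b_n$ are $p$-integral and $v_p(b_{mn}) = v_p(b_n)$ for all $m \geq 1$ whenever $v_p(b_n) > 0$.

\begin{theorem}[Jones] \label{mainone}
Let $f \in \Z[x]$ be a monic quadratic with critical point $\gamma$, and let $g \in \Z[x]$ be monic. Assume that every $g \circ f^n$, $n \geq 0$, is irreducible, that $g(f^n(\gamma))$ takes infinitely many values, and that one of the following holds:
\begin{enumerate}
\item $g \mid f^r$ for some $r \geq 0$, and $\{f^n(0) : n \geq 1\}$ is a finite set of non-zero integers;
\item $(g(f^n(\gamma)))_{n \geq 1}$ is a rigid divisibility sequence.
\end{enumerate}
Then $P(g,f,a_0)$ has density zero for every $a_0 \in \Z$.
\end{theorem}

\begin{theorem}[Jones] \label{maintwo}
Let $k, a_0 \in \Z$. Then $P(f,a_0)$ has density zero in each of these cases:
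\begin{enumerate}
\item $f = x^2 - kx + k$;
\item $f = x^2 + kx - 1$ with $k \neq 0, 2$;
\item $f = x^2 + k$ with $k \neq -1$;
\item $f = x^2 - 2kx + k$ with $k \neq \pm 1$.
\end{enumerate}
\end{theorem}

As in \cite{odoniwn} and \cite{jones}, the task is to show that few elements of the Galois group of $g \circ f^n$ fix a root. Jones first proves that the number of fixed roots is eventually a martingale, using Siegel's theorem and a result from \cite{galmart} on centers of $2$-groups. Martingale convergence then reduces the problem to finding infinitely many $n$ at which the Galois group grows as much as possible. He detects such $n$ through Kummer theory, following Stoll \cite{stoll}, and produces them by separate arguments in cases (1) and (2), each appealing again to Siegel's theorem. Martingales have remained the usual tool in later work, such as that of Hamblen, Jones and Madhu \cite{hjm} on $x^d+c$ and of Fari\~na-Asategui and Radi \cite{far} on geometric iterated Galois groups. (He and Zhu \cite{hezhu} treat some groups with no martingale by comparing them with iterated wreath products.)

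Our main point is that the martingale step can be omitted. By Burnside's lemma the average number of fixed roots is $1$, and this alone makes the proportion of elements with a fixed root drop by a definite amount at each $n$ of maximal growth (Lemma \ref{drop}). Nothing more has to be known about the other $n$. We recognize maximal growth by the familiar method of finding a transposition in an inertia group (Lemma \ref{inertia}), so the theory of $2$-groups plays no part. These two lemmas occupy Section \ref{towers}. In Section \ref{density} we replace Siegel's theorem with an elementary argument in the manner of Runge \cite{runge}, and prove both cases of Theorem \ref{mainone} at once. Sections \ref{stable} and \ref{families} deduce Theorem \ref{maintwo}. There we only bound the number of irreducible factors of $f^n$, which avoids the estimates of \cite[Section 4]{jones}. Where we borrow a lemma we say so, and we prove it.

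Section \ref{general} is a supplement. Because Lemma \ref{drop} is uniform in the ground field, it also yields Theorem \ref{mainone} without conditions (1) and (2).

\section{Galois Towers and Fixed Points} \label{towers}

In this section $K$ is a number field, and $f, g \in \mathcal{O}_K[x]$ are monic with $f$ quadratic. Only $K = \Q$ is needed before Section \ref{general}. We assume that $g$ is {\em $f$-stable}, meaning that $g \circ f^n$ is irreducible over $K$ for all $n \geq 0$. Let $\gamma$ be the critical point of $f$, and put
$$\gamma_n = f^n(\gamma), \qquad c_n = g(\gamma_n),$$
so that $f = (x-\gamma)^2 + \gamma_1$.

Let $V_n$ be the set of roots of $g \circ f^n$, and let $K_n = K(V_n)$. The group $G_n = \Gal(K_n/K)$ permutes $V_n$ transitively. Each $\alpha \in V_{n-1}$ has two distinct preimages $\gamma \pm \sqrt{\alpha - \gamma_1}$ in $V_n$, and we let $\tau_\alpha$ be the transposition of $V_n$ that exchanges them. For $n \geq 1$ we have
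\begin{equation} \label{prod}
c_n = \prod_{\alpha \in V_{n-1}} (\gamma_1 - \alpha).
\end{equation}
Hence $c_n \neq 0$, and one of $\pm c_n$ is a square in $K_n$.

\begin{definition}
A level $n \geq 1$ is {\em maximal} if $\tau_\alpha \in G_n$ for every $\alpha \in V_{n-1}$.
\end{definition}

The $\tau_\alpha$ are conjugate under $G_n$, so it is enough that $G_n$ contain one of them. Let $u_n$ be the proportion of elements of $G_n$ that have a fixed point in $V_n$.

\begin{lemma} \label{drop}
The sequence $u_n$ is non-increasing, and if level $n$ is maximal then
$$u_{n-1} - u_n \geq u_{n-1}\, 2^{-1/u_{n-1}}.$$
Consequently, if $u = \lim u_n$ is positive, there are at most $2^{1/u}/u$ maximal levels.
\end{lemma}

\Pf An element that fixes $\beta$ also fixes $f(\beta)$. Thus $u_{n-1} - u_n$ is the proportion of elements of $G_n$ with a fixed point in $V_{n-1}$ but none in $V_n$.

Let level $n$ be maximal, and let $X(\sigma)$ be the number of points of $V_{n-1}$ fixed by $\sigma \in G_{n-1}$. The lifts of $\sigma$ to $G_n$ form a coset of the group generated by all the $\tau_\alpha$. A lift has no fixed point in $V_n$ exactly when it exchanges the two preimages of each $\alpha$ fixed by $\sigma$, and a proportion $2^{-X(\sigma)}$ of the lifts do so. Therefore $u_{n-1} - u_n$ is $u_{n-1}$ times the mean of $2^{-X}$ on the set $\{X > 0\}$. By Burnside's lemma $X$ has mean $1$ on $G_{n-1}$, and hence mean $1/u_{n-1}$ on $\{X > 0\}$. The inequality of arithmetic and geometric means gives the stated bound.

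Finally, each maximal level lowers $u_n$ by at least $u\,2^{-1/u}$, and the total decrease is at most $1$. \done

The next criterion is essentially \cite[Theorem 3.3]{jones}. The proof by inertia is of a standard kind; compare Looper \cite{looper}.

\begin{lemma} \label{inertia}
Let $n \geq 1$, and let $\fp$ be an odd prime of $K$ dividing none of $\Disc g, c_1, \ldots, c_{n-1}$. If $v_\fp(c_n)$ is odd, then level $n$ is maximal.
\end{lemma}

\Pf We work modulo a prime $\fP$ of $K_n$ above $\fp$. Let $1 \leq m \leq n$, and suppose that the elements of $V_{m-1}$ are pairwise incongruent, as they are for $m = 1$. Two distinct congruent elements of $V_m$ then have the same image $\alpha$ under $f$. They differ by $2\sqrt{\alpha - \gamma_1}$, so $\alpha \equiv \gamma_1$. There is at most one such $\alpha$, and by \eqref{prod} there is none if $m < n$.

By induction, $V_n$ contains at most one congruent pair, and such a pair consists of the preimages of some $\alpha$. The inertia group of $\fP$ sends each root to a congruent root, so it lies in $\{1, \tau_\alpha\}$. It is not trivial, because $v_\fp(c_n)$ is odd and one of $\pm c_n$ is a square in $K_n$. Hence $\tau_\alpha \in G_n$. \done

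\section{Density results} \label{density}

We now take $K = \Q$ and prove Theorem \ref{mainone}. Throughout this section $g$ is $f$-stable and $f$ is {\em critically infinite}, that is, the $\gamma_n$ are all distinct. The latter is equivalent to $c_n$ taking infinitely many values. Note that $\gamma_n$ and $c_n$ lie in $\Z[1/2]$.

\begin{lemma} \label{runge}
There are infinitely many primes $p$ such that $v_p(c_n)$ is odd for some $n \geq 1$.
\end{lemma}

{\bf \noindent Remark}: This follows at once from Siegel's theorem for the curves $dy^2 = g(f^2(x))$, which is the approach of \cite{jones}. Multiplying two terms together removes the twist $d$, and then Runge's method applies. For another use of that method in dynamics, see \cite{levin}.

\smallskip

\Pf Write $c_n = d_n y_n^2$, with $d_n$ a squarefree integer and $y_n \in \Z[1/2]$. If the lemma fails, then $d_n$ takes finitely many values, say $M$. For $1 \leq i \leq 4M+1$ the polynomial $g_i = g \circ f^i$ is monic of even degree, so the binomial series gives it a square root $\phi_i \in \Q((1/x))$. At each of the places $v = 2, \infty$, this series converges when $|x|_v$ is large. Call $v \in \{2, \infty\}$ {\em escaping} if $|\gamma_n|_v \to \infty$. If $v$ is not escaping then $|\gamma_n|_v$ is bounded, since $|f(x)|_v \geq 2|x|_v$ for large $|x|_v$.

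Let $n$ be large. At an escaping place $v$ we have $\phi_i(\gamma_n)^2 = c_{n+i}$, so $\phi_i(\gamma_n)/y_{n+i}$ is one of the two square roots of $d_{n+i}$ in $\Q_v$. Label $i$ by $d_{n+i}$ together with this square root at each escaping place. There are at most $4M$ labels, so two indices $i < j$ share one. The number $z_n = d_{n+i}\,y_{n+i}\,y_{n+j} \in \Z[1/2]$ then satisfies
$$z_n^2 = (g_ig_j)(\gamma_n), \qquad \text{$z_n = (\phi_i\phi_j)(\gamma_n)$ in $\Q_v$ for each escaping $v$.}$$
One pair $(i,j)$ serves for infinitely many $n$, and we keep only these $n$.

Write $\phi_i\phi_j = R + O(1/x)$ with $R \in \Q[x]$, and put $t_n = z_n - R(\gamma_n)$. For $v = 2, \infty$ the sequence $|t_n|_v$ is bounded: it tends to $0$ if $v$ is escaping, and otherwise $|\gamma_n|_v$ and $|z_n|_v$ are bounded. The odd part of the denominator of $t_n$ divides a common denominator of the coefficients of $R$. So the $t_n$ have bounded size and bounded denominators, and some value $t$ occurs infinitely often. As the $\gamma_n$ are distinct, $g_ig_j = (R+t)^2$. This is impossible, since $g_i$ and $g_j$ are irreducible of different degrees. \done

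\begin{theorem} \label{common}
Suppose that
\begin{equation} \label{equal}
\text{for all but finitely many $p$, the positive numbers among $v_p(c_1), v_p(c_2), \ldots$ are equal.}
\end{equation}
Then $D(P(g,f,a_0)) = 0$ for every $a_0 \in \Z$.
\end{theorem}

\Pf Let $p$ be a large prime given by Lemma \ref{runge}, and let $n \geq 1$ be least with $p \mid c_n$. Then $v_p(c_n)$ is odd by \eqref{equal}, so level $n$ is maximal by Lemma \ref{inertia}. Each $c_n$ has finitely many prime factors, so infinitely many levels are maximal. By Lemma \ref{drop}, $u_n \to 0$.

We finish as Odoni does. Fix $N$. All but finitely many $p \in P(g,f,a_0)$ divide some $g(a_n)$ with $n \geq N$, and then $g \circ f^N$ has the root $a_{n-N}$ modulo $p$. By the Chebotarev density theorem (see \cite{sl}), the primes modulo which a separable monic integer polynomial has a root have natural density equal to the proportion of its Galois group that fixes a root. So $P(g,f,a_0)$ has upper density at most $u_N$, for every $N$. \done

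{\noindent \bf Proof of Theorem \ref{mainone}:} We check \eqref{equal}. Let $p$ be an odd prime dividing $c_m$ and $c_n$, where $m < n$. In case (1), $p$ divides both $\gamma_{m+r}$ and $\gamma_{n+r} = f^{n-m}(\gamma_{m+r})$. Hence it divides $f^{n-m}(0)$, which leaves finitely many possibilities for $p$. In case (2), $v_p(c_m) = v_p(c_{mn}) = v_p(c_n)$ for $p$ outside a finite set (as is also noted in \cite{hjm}). \done

\section{Factorization of Iterates} \label{stable}

To apply these results to the four families we need $f$-stable polynomials. Following \cite{jones}, call $f$ {\em eventually stable} if some $f^r$ is a product of $f$-stable polynomials. The number of irreducible factors of $f^n$, counted with multiplicity, is non-decreasing in $n$. If it is bounded, then it is constant from some $r$ on, and every irreducible factor of $f^r$ is $f$-stable.

We use two known lemmas. The first is a case of a theorem of Jones and Levy \cite[Theorem 1.7]{joneslevy}, and for the second compare \cite[Section 2]{hjm}.

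\begin{lemma} \label{eisenstein}
Let $F \in \Z[x]$ be monic of degree $d \geq 2$, with $F(0) \neq 0$ and $F \equiv x^d \pmod{p}$ for a prime $p$. Then every iterate of $F$ has at most $e = v_p(F(0))$ irreducible factors.
\end{lemma}

\Pf If $p^e \mid a$ then $F(a) \equiv F(0) \pmod{p^{e+1}}$, so $v_p(F^n(0)) = e$ for all $n \geq 1$. Each monic irreducible factor of $F^n$ reduces to a power of $x$, so $p$ divides its constant term. \done

\begin{lemma} \label{split}
Let $f, h \in \Z[x]$ be monic, with $f$ quadratic and $h$ irreducible of even degree. If $h \circ f$ is reducible, then $h(f(x)) = q(x)\,q(2\gamma - x)$ for some $q \in \Z[x]$. In particular $h(f(\gamma))$ is a square in $\Q$.
\end{lemma}

\Pf Take a monic irreducible factor $q$ of $h \circ f$ with $\deg q \leq \deg h$. Since $h$ is irreducible, $f$ maps the roots of $q$ onto those of $h$, and so it does this bijectively. Now multiply the identities $f(x) - f(\beta) = -(x - \beta)(2\gamma - x - \beta)$ over the roots $\beta$ of $q$. \done

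\begin{proposition} \label{evstable}
If $f$ belongs to family (1), (2) or (3) of Theorem \ref{maintwo} and $k \neq 0$, then $f$ is eventually stable.
\end{proposition}

\Pf In the three families $f^2(0)$ equals $k$, $-k$ and $k^2+k$ respectively, so it is non-zero. If the linear coefficient of $f$ is even, then $f^2 \equiv x^4 \pmod 2$, and Lemma \ref{eisenstein} applies to $F = f^2$. In family (1) with $|k| \geq 2$, it applies to $F = f$ and any $p \mid k$.

There remain $x^2 - x + 1$, and $x^2 + kx - 1$ with $k$ odd. These are irreducible modulo $2$. If some iterate is reducible, let $f^n$ be the first. By Lemma \ref{split}, $f^n(x) = q(x)\,q(2\gamma - x)$ and $\gamma_n$ is a square. For $x^2 - x + 1$ this cannot happen, because modulo $5$ the critical orbit alternates between the non-squares $3$ and $2$.

For $x^2 + kx - 1$ we have $0 \mapsto -1 \mapsto -k \mapsto -1$, so $f^n(z) = -1$ for $z = 0$ or $z = -1$. The integers $q(z)$ and $q(-k-z)$ have product $-1$, and so they differ by $2$. Hence $k + 2z$ divides $2$, and $k \in \{-1, 1, 3\}$. We treat these three values as in \cite[Section 4]{jones}.

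For $k = 1, 3$ we have $\gamma_2 = -11/16, -3/16$. The convex function $f$ is thus negative at both ends of $[\gamma_1, 0]$, and maps this interval into $[\gamma_1, 0)$. So $\gamma_n$ is negative, and is not a square.

For $k = -1$ we have $f^3 = AB$, where
$$A = x^4 - 3x^3 + 4x - 1, \qquad B = x^4 - x^3 - 3x^2 + x + 1$$
are irreducible modulo $2$. By Lemma \ref{split} they are $f$-stable provided that no $A(\gamma_m)$ or $B(\gamma_m)$ with $m \geq 1$ is a square. Now $f$ exchanges $1$ and $-1$, and $A(-1) = B(\pm 1) = -1$. Modulo $3$ we have $\gamma \equiv -1$, which settles $B(\gamma_m)$ for all $m$ and $A(\gamma_m)$ for even $m$. Modulo $19$ we have $\gamma_3 \equiv 5$ and $\gamma_5 \equiv -1$, and neither $A(5) \equiv 3$ nor $-1$ is a square, which settles odd $m \geq 3$. Lastly, $A(\gamma_1) = 589/256$ is not a square. \done

\section{The four families} \label{families}

We now prove Theorem \ref{maintwo}, beginning with the few polynomials to which Section \ref{density} does not apply.

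\begin{proposition} \label{finite}
Theorem \ref{maintwo} holds for those $f$ in families (1), (2) and (3) whose critical orbit is finite.
\end{proposition}

\Pf The linear coefficient of $f$ is even, since otherwise $v_2(\gamma_n) = -2^n$. So $f$ is conjugate by a translation to $x^2 + \mu$, where $\mu = \gamma_1 - \gamma \in \Z$. The orbit of $0$ under $x^2+\mu$ is unbounded unless $\mu \in \{0, -1, -2\}$. With $k = 2j$ we have $\mu = j - j^2$ in family (1) and $\mu = j - j^2 - 1$ in family (2), while $\mu = k$ in family (3). In view of the excluded values of $k$, this leaves
$$x^2, \qquad (x-1)^2 + 1, \qquad (x-s)^2 - 2 + s \quad (s = -1, 0, 2).$$

For $x^2$ the set $P(f,a_0)$ is finite. In the other cases, let $p$ be an odd prime dividing $a_n$. We find $t \in \F_{p^2}^*$ such that $\zeta = t^{2^n}$ has even order. For $(x-1)^2+1$, take $t = a_0 - 1$, so that $\zeta = -1$. Otherwise solve $a_0 = t + t^{-1} + s$ in $\F_{p^2}$. Then $0 = a_n = \zeta + \zeta^{-1} + s$, so one of $\zeta, \zeta^2, \zeta^3$ is $-1$. It follows that $2^{n+1} \mid p^2 - 1$. Thus, for each $N \geq 2$, all but finitely many $p \in P(f,a_0)$ satisfy $p \equiv \pm 1 \pmod{2^N}$. Such primes have density $2^{2-N}$. \done

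{\noindent \bf Proof of Theorem \ref{maintwo}:} In the first three families we may now assume that $f$ is critically infinite, so $k \neq 0$. By Proposition \ref{evstable}, some $f^r$ is a product of monic $f$-stable polynomials $g \in \Z[x]$. The sets $P(g,f,a_0)$ cover all but finitely many elements of $P(f,a_0)$, so it suffices to show that each has density zero.

{\em Families (1) and (2).} The set $\{f^n(0) : n \geq 1\}$ is $\{k\}$ or $\{-1,-k\}$, so case (1) of Theorem \ref{mainone} applies.

{\em Family (3).} Here $\gamma = 0$, and we check \eqref{equal}. Suppose that $p$ divides some term of $(\gamma_n)_{n \geq 1}$. Let $\gamma_m$ be the first such term, and put $e = v_p(\gamma_m)$. Since $\gamma_{m+1} = \gamma_m^2 + \gamma_1$, the sequence has period $m$ modulo $p^{e+1}$. So every positive $v_p(\gamma_n)$ with $n \geq 1$ equals $e$. Write $f^r = g^s h$ with $h$ prime to $g$. If $p$ divides $c_n$ but not the resultant of $g$ and $h$, then $s\,v_p(c_n) = v_p(\gamma_{n+r}) = e$. Hence Theorem \ref{common} applies.

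{\em Family (4).} We use Jones's reduction to family (3). The numbers $b_n = a_n - k$ satisfy $b_{n+1} = b_n^2 - k^2 = a_n(a_n - 2k)$. So every prime factor of a term $a_n \neq 0, 2k$ lies in $P(x^2 - k^2, b_0)$, which has density zero because $k^2 \neq 1$. \done

\section{The general critically infinite case} \label{general}

The proofs of Theorems \ref{mainone} and \ref{maintwo} are complete. In this section we obtain more from the same lemmas.

\begin{theorem} \label{all}
Theorem \ref{mainone} holds without conditions (1) and (2).
\end{theorem}

We keep the setting of Section \ref{density}. The idea is to look for maximal levels after moving the base of the tower upward. For $\alpha \in V_N$, a comparison of degrees shows that $x - \alpha$ is $f$-stable over $\Q(\alpha)$. We call the tower that Section \ref{towers} attaches to it the {\em $N$th shifted tower}. Its maximal levels and its fixed-point proportions $u_{N,j}$ do not depend on $\alpha$, since the elements of $V_N$ are conjugate. The next lemma is related to the local analysis in \cite[Section 3]{hjm}, where the critical point is fixed modulo $p$.

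\begin{lemma} \label{periodic}
Let $p$ be an odd prime dividing $c_m$, and suppose that $\gamma$ is periodic modulo $p$ with exact period $\ell$. Define $j(N) \in \{1, \ldots, \ell\}$ by $j(N) \equiv m - N \pmod{\ell}$. Then for all large $N$, level $j(N)$ of the $N$th shifted tower is maximal.
\end{lemma}

\Pf Extend $v_p$ to a valuation $v$ on $\overline{\Q}$. We choose $\alpha_N \in V_N$ with $f(\alpha_{N+1}) = \alpha_N$ so that $w_N = v(\alpha_N - \gamma_{j(N)})$ is positive. It is finite because $c_{N+j(N)} \neq 0$. A suitable $\alpha_0$ exists since $p \mid c_m$. Given $\alpha_N$, let $\beta, \beta'$ be its preimages, and put $j = j(N)$.
\begin{itemize}
\item If $j > 1$, then $\gamma_{j-1} - \beta$ and $\gamma_{j-1} - \beta'$ have product $\gamma_j - \alpha_N$, and their sum $2(\gamma_{j-1} - \gamma)$ is a unit. So one choice of $\alpha_{N+1}$ gives $w_{N+1} = w_N$.
\item If $j = 1$, then $\beta \equiv \beta' \equiv \gamma \equiv \gamma_\ell$ and $v(\beta - \beta') = w_N/2$. So one choice gives $0 < w_{N+1} \leq w_N/2$.
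\end{itemize}
Since $\gamma_1, \ldots, \gamma_\ell$ are distinct modulo $p$, the number $\alpha_N - \gamma_i$ is a unit for $1 \leq i \leq \ell$, $i \neq j(N)$.

Let $e_N$ be the ramification index of $v$ in $\Q(\alpha_N)$, so that $e_Nw_N$ is a positive integer. The next field is obtained by adjoining $\sqrt{\alpha_N - \gamma_1}$, and $p$ is odd. Hence $e_{N+1} = 2e_N$ if $j(N) = 1$ and $e_Nw_N$ is odd, and $e_{N+1} = e_N$ otherwise. So $e_Nw_N$ never increases, and it decreases whenever it is even and $j(N) = 1$. It is therefore odd for all large $N$. Now apply Lemma \ref{inertia} to $x - \alpha_N$ over $\Q(\alpha_N)$. \done

{\noindent \bf Proof of Theorem \ref{all}:} As in Theorem \ref{common}, it suffices to show that $u = \lim u_n$ is zero. Suppose that $u > 0$. An element of $G_{N+j}$ with a fixed point lies in the stabilizer of some $\alpha \in V_N$ and fixes a root of $f^j - \alpha$. There are $\#V_N$ choices of $\alpha$, and each stabilizer has index $\#V_N$, so $u \leq u_{N+j} \leq u_{N,j}$. By Lemma \ref{drop}, the original tower and each shifted tower have at most $2^{1/u}/u$ maximal levels.

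Let $p \nmid 2\Disc g$ be one of the infinitely many primes given by Lemma \ref{runge}, and suppose first that $\gamma$ is not periodic modulo $p$. By \eqref{prod}, $p$ ramifies in some $K_n$. Take $n$ least, so that $n \geq 1$. A non-trivial element of the inertia group of a prime $\fP \mid p$ of $K_n$ fixes $V_{n-1}$ pointwise, so it is a product of transpositions $\tau_\alpha$ with $\alpha \equiv \gamma_1 \pmod{\fP}$. In particular $p \mid c_n$, so $\gamma_n$ is a simple root of $g$ modulo $p$. There is only one such $\alpha$, because
$$(g \circ f^{n-1})'(\gamma_1) = g'(\gamma_n) \prod_{i=1}^{n-1} 2(\gamma_i - \gamma) \not\equiv 0 \pmod p.$$
Thus $p$ divides $c_n$ for a maximal level $n$, and only finitely many primes do so.

Hence Lemma \ref{periodic} applies to infinitely many primes. Their periods are unbounded, since a prime of period $\ell$ divides $\gamma_\ell - \gamma \neq 0$. Fix an integer $s > 2^{1/u}/u$, and choose $s$ of these primes with periods satisfying $\ell_{i+1} > s\ell_i$. Let $j_1, \ldots, j_s$ be the corresponding functions. For each $i < s$, the integers $N$ with $j_{i+1}(N) \leq \ell_i$ have density less than $1/s$. So there are arbitrarily large $N$ with $j_1(N) < \cdots < j_s(N)$. For large such $N$ the $N$th shifted tower has at least $s$ maximal levels, a contradiction. \done

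The following consequence is the conjecture stated at the end of \cite[Section 5]{jones}. It was known under the $abc$ conjecture, through work of Gratton, Nguyen and Tucker \cite{gnt}.

\begin{corollary}
If a quadratic $f \in \Z[x]$ is critically infinite and all its iterates are irreducible over $\Q$, then $P(f,a_0)$ has density zero for every $a_0 \in \Z$.
\end{corollary}

\Pf Write $f = ax^2 + bx + c$. The monic polynomial $F(x) = af(x/a) = x^2 + bx + ac$ satisfies the same hypotheses, and $F^n(aa_0) = af^n(a_0)$. Apply Theorem \ref{all} to $F$, with $g = x$. \done

\end{document}
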